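\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\G{{\cal G}}
\def\M{{\cal M}}
\def\H{{\cal H}}
\def\A{{\cal A}}
\def\cO{{\cal O}}
\def\cL{{\cal L}}
\def\cR{{\cal R}}
\def\ri{{\mathrm{i}}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\ad{{\mathrm{ad}}}
\def\red{{\mathrm{red}}}
\def\Lie{{\mathrm{Lie}\,}}
\def\eps{\epsilon}

\begin{document}

\begin{center}
{\Large\bf All spinless Calogero type reductions of free motion\\ on a simple Lie group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Free motion on a non-compact simple Lie group $G$ can be reduced by the left and right actions of a maximal compact subgroup $G_+$. The outcome is a spin Calogero model labelled by a pair of coadjoint orbits of $G_+$. For every $G$ we list all pairs for which the space of spins is a single point. The list contains large families in which both orbits have positive dimension. For $SU(m,n)$ with $m>n$ they are encoded by lattice paths on the boundary of a hexagon. The only interacting models that arise are the $A_n$ and $BC_n$ Sutherland models. Three independent $BC_n$ couplings are obtained precisely from $SU(m,n)$, $Sp(m,n)$, $SO^*(2N)$, $SO(m,2)$ with $m\geq4$, and $E_{6(-14)}$.

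\bigskip\noindent
\textbf{Mathematics Subject Classifications (2020).} 37J35, 53D20, 17B80, 22E46.

\bigskip\noindent
\textbf{Key words.} Hamiltonian reduction, Sutherland models, coadjoint orbits, branching rules.
\end{abstract}

\section{Introduction}

Olshanetsky and Perelomov \cite{OP} and Kazhdan, Kostant and Sternberg \cite{KKS} explained the integrability of certain many-body models by deriving them from geodesic motion. An important test of this method is the hyperbolic $BC_n$ Sutherland Hamiltonian
\be
\H_{BC_n}=\frac12\sum_k p_k^2+\sum_{j<k}\sum_\pm\frac{g^2}{\sinh^2(q^j\pm q^k)}
+\sum_k\Big(\frac{g_1^2}{\sinh^2 q^k}+\frac{g_2^2}{\sinh^2 2q^k}\Big).
\label{BC}\ee
Feh\'er and Pusztai \cite{FP} described the reduction of free motion on a non-compact simple Lie group $G$ by $G_+\times G_+$, where $G_+$ is a maximal compact subgroup, at an arbitrary pair of coadjoint orbits $\cO^l,\cO^r$. The reduced system has a space $\cO_\red$ of spin variables. They found examples, with $\cO^r$ a character, in which $\cO_\red$ is a point. These give (\ref{BC}) with three independent couplings for $SU(n,n)$ and $SU(n+1,n)$, and with two for $SU(m,n)$ if $m\geq n+2$.

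The spin models have been studied further, see e.g.~\cite{Resh}, but the literature appears to contain no list of the spinless cases. For $\cO^r=\{0\}$, those that come from the minimal $SU(k)$ orbits used in \cite{KKS} were examined in \cite{FP0}. The question of the full list was raised by Feh\'er \cite[Section 4]{Feh}, in a setting that also allows a second involution. A related quantum problem, in which the same representation of $G_+$ is used on both sides, is the classification of small $K$-types \cite{OS}.

Here we answer the question for the reductions of \cite{FP}, with no restriction on $G$ or on either orbit. The two-sided problem has many solutions in which neither orbit is a point. For example, for $SU(m,n)$ there are families whose number of parameters grows linearly with $m-n$. We deduce that no exceptional root system occurs, and we find all groups that give three independent couplings. These include $SU(m,n)$ for every $m\geq n\geq 2$.

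Section 2 contains the tools. The classical groups are treated in Sections 3 and 4, and the exceptional ones in Section 5. The main result is assembled in Section 6.

\section{Criteria for the absence of spin}

Let $G$ be a connected non-compact real simple Lie group with finite centre, and let $\G=\G_++\G_-$ be a Cartan decomposition of its Lie algebra. Fix a maximal Abelian subspace $\A\subset\G_-$, with restricted roots $\cR$, Weyl group $W$ and open chamber $\check\A$. Let $M$ be the centralizer of $\A$ in $G_+$, with identity component $M_0$ and Lie algebra $\M$. We take the structure of the individual real forms from \cite{Knapp}. For $\xi\in\G_+$ write $\xi=\xi_\M+\sum_{\alpha>0}\xi_\alpha$ and $|\xi|^2=-\langle\xi,\xi\rangle$, where $\langle\ ,\ \rangle$ is a positive multiple of the Killing form. By \cite{FP}, the regular part of $T^*G$ reduces to $T^*\check\A\times\cO_\red$, where
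\be
\cO_\red=Z/M,\qquad Z=\{(\xi^l,\xi^r)\in\cO^l\times\cO^r\mid\xi^l_\M+\xi^r_\M=0\},
\ee
and the reduced Hamiltonian is
\be
\H_\red=\frac12\langle p,p\rangle-\frac12|\xi^l_\M|^2+\frac12\sum_{\alpha>0}
\frac{|\xi^l_\alpha|^2+|\xi^r_\alpha|^2-2\langle\xi^l_\alpha,\xi^r_\alpha\rangle\cosh\alpha(q)}{\sinh^2\alpha(q)}.
\label{Hred}\ee

A {\em datum} is the pair $\Lambda=(\lambda^l,\lambda^r)$ of dominant representatives of the two orbits. Its {\em solutions} are the points of $Z$. It is {\em admissible} if $Z\neq\emptyset$, and {\em spinless} if $\cO_\red$ is a point. These notions also make sense for reductive $\G$.

We use the following standard facts \cite{Kir,Sj}. The set $Z$ is connected, so $M$ may be replaced by $M_0$ in the last definition. The space $Z/M_0$ is the categorical quotient of the semistable part of the flag manifold $\cO^l\times\cO^r$ by $M_0^\bC$. For integral $\Lambda$ it equals $\mathrm{Proj}\bigoplus_kR_{k\Lambda}$, where
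\[
R_\Lambda=(V_{\lambda^l}\otimes V_{\lambda^r})^{M_0}
\]
and $V_\lambda$ is the irreducible module of highest weight $\lambda$. The Cartan product makes $\bigoplus_\Lambda R_\Lambda$ an integral domain. Hence an admissible integral datum is spinless if and only if $\dim R_{k\Lambda}\leq1$ for all $k$.

The next two lemmas adapt known ideas. For integral data, Lemma 1(b) and Lemma 2(a) belong to the theory of stable weights \cite{Par,BV}. The passage to a Levi subalgebra is familiar from \cite{Res}.

\begin{lemma}
(a) There is a finite arrangement of rational hyperplanes such that being admissible, or spinless, depends only on the cell that contains $\Lambda$.

(b) The admissible data form a convex cone. If $\Lambda'$ and $\Lambda''$ are admissible and $\Lambda'+\Lambda''$ is spinless, then both are spinless.
\end{lemma}
\begin{proof}
Extend a Cartan subalgebra $\mathfrak t$ of $\M$ to one of $\G_+$. A point is semistable if and only if all its $M_0$-translates have non-negative Hilbert--Mumford weight for all $\gamma\in\mathfrak t$; see \cite{GRS} for non-integral K\"ahler classes. This weight is the value of $w\lambda^l+w'\lambda^r$ on $\gamma$. By the Bruhat decomposition, the elements $w,w'$ of the Weyl group of $G_+$ can be chosen to depend only on the point and on a closed Weyl chamber containing $\gamma$. So it is enough to test finitely many rational $\gamma$. Thus the flag manifold and its semistable part depend only on the signs of finitely many rational linear forms in $\Lambda$. This proves (a). It also reduces (b) to integral data, for which multiplication by a non-zero element of $R_{k\Lambda''}$ embeds $R_{k\Lambda'}$ in $R_{k(\Lambda'+\Lambda'')}$.
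\end{proof}

All our lists are defined by rational linear conditions. By (a), we may assume that the data are integral whenever we use representations.

Let $\xi=(\xi^l,\xi^r)$ be a solution. Let $H$ be the identity component of its stabilizer in $M$, let $S$ be a maximal torus of $H$, and let $\G'$ be the centralizer of $S$ in $\G$. The {\em slice} is the complex $H$-module
\[
V=T_\xi(\cO^l\times\cO^r)/(\M/\Lie H)^\bC .
\]
Its weights obey the following {\em counting rule}. List the eigenvalues of $-\ri\,\ad\,\xi^l$ and $-\ri\,\ad\,\xi^r$ on the subspace of $\G_+^\bC$ of $S$-weight $\chi\neq0$. The multiplicity of $\chi$ (resp.~$-\chi$) in $V$ is the number of positive (resp.~negative) entries of the list, minus the multiplicity of $\chi$ in $(\M/\Lie H)^\bC$. We call a spinless solution {\em primitive} if $H$ is trivial.

\begin{lemma}
(a) The datum is spinless if and only if every $H$-invariant polynomial on $V$ is constant. For trivial $H$ this means
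\be
\dim_\bC\cO^l+\dim_\bC\cO^r=\dim M .
\label{dim}\ee
Suppose from now on that it is spinless.

(b) The components of $\xi$ in the simple ideals of $\G'$ are primitive solutions.

(c) Every element of $W$ has a representative that fixes $\xi$ and normalizes $S$.

(d) If $L\subset G_+$ fixes $\xi^l+\xi^r$, then $L\xi\subset M_0\xi$. In particular, $\xi^l,\xi^r\in\M$ implies $\xi=0$.
\end{lemma}
\begin{proof}
Near $\xi$, the connected space $Z/M_0$ is modelled on the affine quotient of $V$ by the complexified stabilizer \cite{Sj}. This gives (a). An $S$-fixed vector has a closed $H^\bC$-orbit, so $V^S=0$. But $V^S$ is the slice of $\xi$ for $\G'$, and the stabilizer algebra there is the central subalgebra $\Lie S$. This gives (b).

The normalizer of $\A$ in $G_+$ preserves $Z=M_0\xi$. So a representative can be corrected first by $M_0$ and then by $H$, which proves (c). In (d) we have $L\xi\subset Z$. If $\xi^l=-\xi^r\in\M$, then $\cO^l$ therefore spans an ideal of $\G_+$ inside $\M$. Such an ideal centralizes $\G_-$ and is zero.
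\end{proof}

\begin{theorem}
If $\G$ is split, a datum is spinless if and only if both orbits are points. If $\G$ is complex, non-zero spinless data exist only for $sl(n,\bC)$. They are those in which one orbit is zero and the other has spectrum proportional to $(n-1,-1,\dots,-1)$.
\end{theorem}
\begin{proof}
In the split case $\M=0$. In the complex case $M$ is a maximal torus of $G_+$, of dimension $r$ say. By Lemma 2(c),(d), a non-zero spinless solution is primitive. Any simple root occurs in at least $r$ positive roots, namely the sums along the paths starting from it in the Dynkin diagram. It occurs in no others only if it is an end node of $A_r$. So (\ref{dim}) leaves only the stated data, and these are spinless by \cite{KKS}.
\end{proof}

\section{Spinless reductions from $SU(m,n)$, $SO(m,n)$ and $SO^*(2N)$}

Exponents in sequences denote repetition, and $\omega_k=(1^k,0,\dots,0)$. For a real sequence $a$ put $N_a(t)=\#\{i\mid a_i>t\}$. We call $(x,y)$ a {\em letter} of the pair $(a,b)$ if $(N_a(t),N_b(t))=(x,y)$ on an interval of length $\ell_{(x,y)}>0$. The letters form a chain in the componentwise order, and up to a common additive constant
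\[
(a,b)=\sum\ell_{(x,y)}\,(\omega_x,\omega_y).
\]
Two further sequences $d,e$ will be expanded separately in the $\omega_k$. Their letters are denoted by $D_k$ and $E_k$, so that $\ell_{D_k}=d_k-d_{k+1}$ for decreasing $d$. We regard each letter as a datum in its own right. The classical branching rules that we use can be found in \cite{GW}.

For $\G=su(m,n)$, let $a\in\bR^m$ and $d\in\bR^n$ be the spectra of the two blocks of $-\ri\xi^l$, and let $b,e$ be those of $\ri\xi^r$. We may work in $u(m,n)$ and require only $\sum a_i+\sum d_i=\sum b_i+\sum e_i$. For a single letter this is arranged by adding a constant to $e$. The {\em degree} of $(x,y)$ is $|x-y|$, and that of $D_k$ and $E_k$ is $k$.

\begin{theorem}
For $su(m,n)$ with $m\geq n$, a datum is admissible if and only if all its letters $(x,y)$ lie in the hexagon
\[
0\leq x,y\leq m,\qquad |x-y|\leq n .
\]
If $m>n$, it is spinless if and only if

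(i) all letters $(x,y)$ lie on the boundary of the hexagon, and

(ii) at most one of its letters $(x,y),D_k,E_k$ has degree different from $0$ and $n$, and the degree of that letter is $1$ or $n-1$.

\noindent If $m=n$, it is spinless if and only if three of $a,b,d,e$ are constant and the fourth is constant apart from at most one entry.
\end{theorem}
\begin{proof}
Let $T$ be the diagonal torus of $U(n)$. Then
\be
R_\Lambda=\bigoplus_c\,(V_{a/c}\otimes V_d\otimes V_{b/c}^*\otimes V_e^*)^T ,
\label{skew}\ee
where $c$ runs over the highest weights of $U(m-n)$ and $V_{a/c}$ is the $U(n)$-module of the skew diagram. It is non-zero exactly when all column heights $N_a(t)-N_c(t)$ lie in $[0,n]$. The centre of $U(n)$ acts trivially on the tensor product, so every constituent has a zero weight. Thus $c$ contributes if and only if $z=N_c(t)$ satisfies
\[
\max(x-n,y-n,0)\leq z\leq\min(x,y,m-n)
\]
for all $t$. Both bounds are monotone in $(x,y)$. This gives the admissibility criterion. For $m>n$ it also shows that $c$ is unique exactly under (i).

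At a boundary letter one of the heights $x-z$, $y-z$ is $0$ or $n$, and the other is $|x-y|$ or $n-|x-y|$. Columns of height $0$ or $n$ have a single filling. Hence under (i) and (ii) the weight multiplicities in (\ref{skew}) are at most those of a symmetric power of $\bC^n$ or of its dual. The datum is then spinless.

Conversely, by Lemma 1 each letter of a spinless datum is spinless, and so is each sum of two of its letters. Let $0<u,u'<n$. Theorem 1 excludes the modules $V_{k\omega_u}$ with $1<u<n-1$, the modules $V_{k(\omega_u+\omega_{u'})}$ with $u\neq u'$, and all $V_{k\omega_u}\otimes V_{k\omega_{u'}}$. This settles $m=n$. For $m>n$ it leaves, up to symmetry, only the sum of $(u,0)$ and $(u+m-n,m)$ to be excluded. After a sign change $u=1$. The skew diagram then consists of two disconnected rows, and so gives a tensor product again.
\end{proof}

For example, (i) holds for $a=(c_1,\dots,c_{m-n},\alpha^n)$ and $b=(\beta^n,c_1,\dots,c_{m-n})$ with arbitrary $c_i\in[\alpha,\beta]$. All these letters have degree $0$ or $n$, so $d$ can still carry a minimal orbit. The chain may also jump back and forth between the two sides $x-y=\pm n$.

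In the orthogonal and symplectic cases the letters are defined for $t>0$, using the absolute values of the entries. For $so(m)$ with $m$ even, the last entry of $\omega_{m/2}$ is given the sign of the last entry of the weight being expanded.

\begin{theorem}
For $so(m,n)$ with $m\geq n+2$, let $a,b$ label the $so(m)$-components of the two orbits. The datum is admissible if and only if $|x-y|\leq n$ for all letters. It is spinless if and only if the $so(n)$-components are central and every letter other than $(0,0)$ satisfies $|x-y|=n$. For $n=1$ and even $m$, the letter $(m/2,m/2)$ is allowed as well.
\end{theorem}
\begin{proof}
The group $M_0=SO(m-n)$ acts trivially on $so(n)$, so we only have to consider $(V_a\otimes V_b)^{M_0}$. A {\em column} of $(x,y)$ is a pair of sequences of non-negative integers
\be
x=x_n\geq x_{n-1}\geq\dots\geq x_0=z,\qquad y=y_n\geq y_{n-1}\geq\dots\geq y_0=z,
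\label{col}\ee
with steps $0$ or $1$ and with $x_j,y_j\leq(m-n+j)/2$. By the Gelfand--Tsetlin rule, a basis of the invariants is obtained by choosing a column for each $t$, non-increasing in $t$ and with jumps at integers. One also chooses a sign for each row $j<n$ in which the upper bound is attained.

Columns exist only if $|x-y|\leq n$. The lowest column is then given by
\[
z=\max(x-n,y-n,0),\qquad x_j=\max(z,x-n+j),\qquad y_j=\max(z,y-n+j).
\]
It is monotone in $(x,y)$ and does not attain the upper bound for $j<n$. The letters in the statement have no other column, which proves sufficiency.

Any other letter, say with $x\geq y$, has a second column. If $y=0$, postpone the last unit step by one level. If $y>0$, replace all entries equal to $z$ by $z+1$. Such a letter is not spinless, and Lemma 1 applies.
\end{proof}

For $\G=so^*(2N)$ put $n=[N/2]$. Then $\G_+=u(N)$, and $M_0$ is $SU(2)^n$, times a circle acting on the last coordinate if $N$ is odd. Let $a,b$ be the unordered spectra of $X=-\ri\xi^l$ and $Y=\ri\xi^r$. The constraint says that the $n$ diagonal $2\times2$ blocks of $X-Y$ are scalar, and that $X_{NN}=Y_{NN}$ for odd $N$.

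\begin{theorem}
For $so^*(2N)$ with $N\geq4$, the spinless data are the following, up to exchanging $a,b$ and changing both signs. Here $0\leq\rho\leq\kappa$, $\eta>0$ and $\beta,\beta'\in\bR$.

(i) $N=2n$, \ $a=\beta+(n\kappa,(\kappa-\rho)^n,0^{n-1})$, \ $b=\beta'+(\rho^n,0^n)$.

(ii) $N=6$, \ $a=(\beta^3,\beta'^{\,3})$, and $b$ is constant.

(iii) $N=2n+1$, and the same entry $\gamma$ is appended to the two sequences of (i) or (ii), where $\min a\geq\gamma\geq\max b$ or $\min b\geq\gamma\geq\max a$.

(iv) $N=2n+1$, \ $a=\beta+(n\kappa+\eta,(\kappa-\rho)^n,0^n)$, \ $b=\beta+(\eta^{n+1},(\eta-\rho)^n)$.
\end{theorem}
\begin{proof}
{\em Primitive solutions.} There are none for $so^*(8)=so(6,2)$, since by Theorem 3 the left side of (\ref{dim}) is $0$, $5$, $7$ or $9$, and not $6$. For $N\geq5$ we have $\dim M<2(N-1)$, so we may assume that $Y$ is scalar.

Suppose that $X=\beta+s\,vv^\dagger+s'ww^\dagger$ with $v\perp w$. If $ss'\leq0$, the scalar blocks of $X-\beta$ vanish. Its image then projects into a line in each $\bC^2$. If $ss'>0$, the components of $v$ and $w$ are orthogonal in each $\bC^2$, and hence $v_N\bar w_N=0$ for odd $N$. In both cases a circle in $M_0$ fixes $X$.

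So every eigenvalue of $X$ has multiplicity at most $N-3$. Then $\dim_\bC\cO^l\geq3(N-3)$, and $\dim_\bC\cO^l\geq8$ if $N=5$. By (\ref{dim}) only (ii) remains. To realize it, give the $j$-th copy of $\bC^2$ an orthonormal basis $e_{jk}$, $k\neq j$, and let $X$ exchange $e_{jk}$ and $e_{kj}$. The stabilizer is finite and (\ref{dim}) holds.

{\em Other solutions.} The torus $S$ has weights $\pm\chi_1,\dots,\pm\chi_n$ on $\bC^{2n}$, and $\chi_0$ on the last coordinate if $N$ is odd. By Lemma 2(c), each of the relations $\chi_j=0$, $\chi_j=\pm\chi_k$, $\chi_j=\pm\chi_0$ holds for all indices or for none. If $\chi_j\neq\pm\chi_k$, then $X,Y$ are diagonal and $X-Y$ is scalar on $\bC^{2n}$. By Lemma 2(d) both are scalar there, which is (i) with $\kappa=0$.

Next let all $\chi_j=\chi\neq0$, with $\chi_0=\chi$ if $N$ is odd. Then $\G'=u(N-n,n)$. For odd $N$ the blocks of size $n+1$ are not both scalar, because the last circle is not in $S$. Applying (\ref{dim}) to $su(N-n,n)$, we obtain, up to the allowed symmetries,
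\[
X=(\beta+vv^\dagger)\oplus(\beta+\kappa-\rho),\qquad Y=(\beta'+\rho)\oplus\beta' .
\]
Here $|v_j|^2=\kappa>0$ for $1\leq j\leq n$. For odd $N$ also $|v_0|^2=\eta=\beta'+\rho-\beta>0$, and for even $N$ we put $\eta=0$. We have $H=S$, and the only possible weights of $V$ are $\pm2\chi$. The counting rule uses the eigenvalues
\[
(n-1)\kappa+\eta+\rho,\qquad\rho-\kappa,\qquad-\rho,
\]
with multiplicities $n$, $n(N-n-1)$, $n(N-n)$. The datum is spinless exactly when one of the two signs occurs at most $n$ times. This means $0\leq\rho\leq\kappa$, or else $N=4$ and $-\kappa\leq\rho\leq0$. The latter case is the negative of the former. We get (i) and (iv).

There remains odd $N$ with $\chi_0\neq\pm\chi_j$. Then a common entry $\gamma$ is appended to a spinless solution for $2n$. On a weight space of $S$ in $\bC^{2n}$, the eigenvalues of $X-\gamma$ and $\gamma-Y$ cannot include both signs, for otherwise $V$ would contain a module together with its dual. As $X-Y$ has the same trace on all these weight spaces, the sign is the same for all of them. This is the condition in (iii). Conversely, that condition and $X_{NN}=Y_{NN}$ force the last coordinate to split off.
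\end{proof}

\section{Spinless reductions from $Sp(m,n)$ and $SU^*(2n)$}

For $sp(m,n)$ we have $\G_+=sp(m)\oplus sp(n)$ and $M_0=Sp(1)^n\times Sp(m-n)$. Let $a,d$ be the decreasing singular values of the quaternionic blocks of $\xi^l$, and $b,e$ those of $\xi^r$. The problem is symmetric under $a\leftrightarrow b$ and, separately, under $d\leftrightarrow e$.

For $m=n$ it concerns four anti-Hermitian matrices whose sum has zero diagonal, and it is symmetric in $a,b,d,e$. The problem for $su^*(2n)$ is the special case $d=e=0$. Using complex matrices and Theorem 2, we get the {\em sign rule}: a datum with $m=n$ is admissible if its entries can be given signs so that their total is zero.

There is also a necessary condition. Put $|a|=\sum a_i$ and $f(a)=2a_1-|a|$. An admissible datum with $m=n$ satisfies
\be
f(d)\leq|a|+|b|+|e|,\qquad\hbox{and}\qquad -f(d)\leq|a|+|b|+|e|\quad\hbox{if }n=3.
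\label{ineq}\ee
Indeed, write the sum of the four matrices as $\sum_k\sigma_kv_k\ri v_k^\dagger$, with orthonormal $v_k$. Its diagonal vanishes, so $\sigma_1|v_{1j}|^2\leq\sum_{k>1}\sigma_k|v_{kj}|^2$ for all $j$. Thus $f(\sigma)\leq0$. For $n\leq3$ a matrix with zero diagonal is $M_0$-conjugate to a complex one, and then $f(\sigma)=0$. Mirsky's inequality \cite{Bha} bounds $\sum|\sigma_k-d_k|$ by $|a|+|b|+|e|$, and (\ref{ineq}) follows.

\begin{theorem}
For $sp(n,n)$ with $n\geq2$, the spinless data are the following, up to the order of the four sequences.

(i) $(s,t^{n-1}),(t_1^n),(t_2^n),(t_3^n)$ with $s\geq t$, where $s-(n-1)t=n(t_1+t_2+t_3)$. For $n=3$, the relation $2t-s=3(t_1+t_2+t_3)$ is allowed as well.

(ii) $(s,0),(t,t),0,0$ with $n=2$ and $s\leq2t$.

(iii) $(t,t,t,0),0,0,0$ with $n=4$, and $(t^5),0,0,0$ with $n=5$.
\end{theorem}
\begin{proof}
For $n=2$ and at most two non-zero sequences, the problem is that of $so(5,1)$. The chains $\{(1,0),(2,1)\}$ and $\{(1,0),(1,2)\}$ of Theorem 3 give (i) and (ii), respectively.

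{\em Primitive solutions.} A non-zero orbit has complex dimension at least $2n-1$, and $\dim M=3n$. Apart from the case just treated, only one matrix is non-zero. We have $n\geq4$, since a complex matrix is fixed by a circle. Its rank $k$ is at least $3$, since otherwise (\ref{ineq}) allows only a multiple of $\omega_2$, which has a complex solution. The orbit has complex dimension $2k(n-k)+k(k+1)/2$ if the non-zero singular values coincide, and at least $k-1$ more if they do not. So (\ref{dim}) holds exactly for (iii).

To realize (iii), take imaginary unit quaternions with $u_1+u_2+u_3=0$. The matrix
\[
\begin{pmatrix}0&1&1&1&1\\-1&0&u_1&u_2&u_3\\-1&u_1&0&u_3&u_2\\-1&u_2&u_3&0&u_1\\-1&u_3&u_2&u_1&0\end{pmatrix}
\]
has square $-4$, and its upper left $4\times4$ block has singular values $(2,2,2,0)$. Both have finite stabilizer.

{\em Other solutions.} Let $S$ act with weights $\pm\chi_j$ on the $j$-th coordinate, and use Lemma 2(c) as before. If $\chi_j\neq\pm\chi_k$, the four matrices are diagonal with zero sum. All their simultaneous $Sp(n)$-conjugates are solutions, hence diagonal. So the matrices vanish.

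If all $\chi_j=\chi\neq0$, the matrices are complex. By Theorem 2, one has eigenvalues $\ri(\alpha,\beta^{n-1})$ with $\alpha\neq\beta$ and the others are scalars $-\ri t_k$, where $\alpha+(n-1)\beta=n\sum t_k$. If $H\neq S$, they can be taken real. Then $n=2$ and only one is non-zero, a case treated above. If $H=S$, the counting rule for $2\chi$ uses
\[
2\alpha,\quad\alpha+\beta,\quad2\beta,\quad-2t_k\qquad\hbox{with multiplicities}\quad 1,\ n-1,\ \tbinom n2,\ \tbinom{n+1}2 .
\]
The datum is spinless exactly when one sign, say the positive one, occurs at most $n$ times. This means that all $t_k\geq0$, and that either $\beta\leq0$, or $n=3$ and $\alpha+\beta\leq0<\beta$. (For $n=2$ we may have to exchange $\alpha$ and $\beta$.) This is (i).
\end{proof}

Now let $m>n$. Call $(0,0)$ and the letters with $|x-y|=2n$ {\em idle}. Call the letters in the first column of the table, and their images under the two symmetries, {\em leading}.
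\begin{center}\small
\begin{tabular}{l|l}
leading letter $\eps$ & its partners $\pi$, with their weights $w(\pi)$ in brackets\\ \hline
$D_1$ & $D_n$ $[n-2]$ if $n\geq2$; \ $E_n,(n,0),(0,n)$ $[n]$; \ $(k,k)$, $k\geq n$ $[2n]$\\
$D_3$, if $n=3$ & $D_1$ $[1]$; \ $E_3,(3,0),(0,3)$ $[3]$; \ $(k,k)$, $k\geq3$ $[6]$\\
$(1,0)$ & $(n+1,0)$ $[n-1]$; \ $D_n,E_n,(1,n+1)$ $[n]$; \ $(k,k)$, $k>n$ $[2n]$\\
$(2n-1,0)$, if $n\geq2$ & $(n-1,0)$ $[n-1]$; \ $D_n,E_n$ $[n]$; \ $(2n-1,2n)$ $[2n-1]$;\\
 & $(k,k)$, $k\geq2n$ $[2n]$; \ $(m,m)$ $[2n-2]$ if $m=2n-1$
\end{tabular}
\end{center}

\begin{theorem}
For $sp(m,n)$ with $m>n\geq1$, let $\cL$ be the set of non-idle letters of a datum. The datum is spinless if and only if $\cL$ is empty or, up to the two symmetries, one of the following holds.

(i) $\cL$ consists of a leading letter $\eps$ and some of its partners, and $\ell_\eps=\sum_{\pi\neq\eps}w(\pi)\ell_\pi$.

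(ii) $n=1$, and $\cL\subset\{D_1,E_1,(1,0)\}$ with the three lengths obeying the triangle inequalities, or $\cL=\{(k,k+1)\}$ with $k\geq1$, or $\cL=\{(1,0),(1,2)\}$ with $\ell_{(1,0)}\leq\ell_{(1,2)}$.

(iii) $n=2$ and $\cL=\{D_2,\eps\}$, where $\eps$ is $E_1$, $(1,0)$ or $(3,0)$, and $\ell_\eps\leq2\ell_{D_2}$.

(iv) $\cL$ is $\{D_2\}$ with $n=2$, $\{(3,0)\}$ with $n=3$, $\{D_3\}$ with $n=4$, $\{(5,0)\}$ with $(m,n)=(5,4)$, or $\{D_5\}$ with $n=5$.
\end{theorem}
\begin{proof}
We use the branching rule of Wallach and Yacobi \cite{WY,Yac}. The multiplicity space of the $Sp(k-1)$-module $V_\mu$ in the $Sp(k)$-module $V_\lambda$ is non-zero if and only if $\lambda_i\geq\mu_i\geq\lambda_{i+2}$. It is then the tensor product of the $Sp(1)$-modules of highest weights $\min(\lambda_i,\mu_{i-1})-\max(\lambda_{i+1},\mu_i)$, $1\leq i\leq k$. Here $\mu_0=\infty$ and missing entries are zero.

We iterate the rule in terms of columns, cf.~\cite{KY}. A column of $(x,y)$ is now a pair (\ref{col}) with steps $0,1,2$ and $x_j,y_j\leq m-n+j$. It exists only if $|x-y|\leq2n$, which we assume. A column of $D_k$ or $E_k$ is one such sequence from $k$ to $0$, with $j$-th term at most $j$. A {\em pattern} is a non-increasing choice of columns for all $t$, made separately for $(a,b)$, $d$ and $e$.

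The step from index $j$ to $j-1$ is said to be at {\em level} $j$. For each of the four sequences and each $i$, the measure of those $t$ for which this step is $i\to i-1$ is a {\em side} at level $j$. A pattern contributes to $\dim R_\Lambda$ the product over $j$ of the number of $Sp(1)$-invariants in the tensor product labelled by the sides at level $j$. This number is zero if one side exceeds the sum of the others, and it is one in case of equality. An idle letter has a single column. This column has no unit step and is comparable with every column of the other letters in the chain. So idle letters can be discarded.

Decomposing $(V_a\otimes V_b)^{Sp(m-n)}$ into modules $V_{a'}\otimes V_{b'}$ of $Sp(n)^2$ writes $R_\Lambda$ as a sum of spaces belonging to $sp(n,n)$-data $(a',b',d,e)$. We call these data, and those obtained by rescaling from multiples of $\Lambda$, the {\em corners} of $\Lambda$. Geometrically, $a',b'$ are the singular values of the $n\times n$ corners of two matrices obeying the $Sp(m-n)$ constraint. Corners add when data are added. A spinless datum has a single admissible corner, and this corner is spinless. A sequence that drops by $u$ has at most $\bar u=\min(u,2n-u)$ unit steps, and there are $\binom n{\bar u}$ sequences with that many. Hence each possible end point $z$ of a column of $(x,y)$ gives the corner $a'=\omega_{\overline{x-z}}$, $b'=\omega_{\overline{y-z}}$.

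\smallskip
{\em Step 1. Every non-leading letter is admissible. The spinless ones are the single letters in (ii) and (iv).}

For $n=1$ and $k\geq1$, the two columns of $(k,k+1)$ give two sides, which must be equal. So this letter is spinless. The letter $(k,k)$ has a column with two unit steps and one with none, and both contribute.

Let $n\geq2$. For $k\geq2$ and $(k,n)\neq(3,3)$, the sequence $\omega_k$ is admissible on its own: use direct sums of $2\times2$ blocks and of the two matrices realizing Theorem 5(iii). So Theorem 5 settles $D_k$.

If $x,y\geq1$, two consecutive values of $z$ are possible. The sum of their corners is admissible by the sign rule. It is not spinless, as neither $a'$ nor $b'$ is a multiple of $\omega_n$.

Consider $(x,0)$ with $2\leq x\leq2n-2$. If $x=m$, the corner $\omega_{2n-m}$ is admissible, and it is spinless only for $(m,n)=(5,4)$. That case is the same problem as $(t^5)$ in Theorem 5. If $x<m$, then $\omega_{\bar x-2}$ is a corner too. To see this, take $\max(0,x-n)+1$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ with one index inside the corner and one outside, and $\bar x-2$ diagonal entries $\ri$ inside. The segment from $\omega_{\bar x}$ to $\omega_{\bar x-2}$ has at least two admissible points, unless $x=n=3$. In that case the levels $3$ and $1$ have one possible side each, which must vanish. Only the columns $(3,3,2,0)$ and $(3,1,0,0)$ remain, and they must have equal measure. So this letter is spinless.

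\smallskip
In Steps 2 and 3 we fix a leading letter $\eps$. We extend its weights to numbers $w(\pi)\geq0$ for all letters $\pi\neq\eps$ that can occur with it, and prove three statements.

(A) Admissible data containing $\eps$ satisfy $\ell_\eps\leq\sum w(\pi)\ell_\pi$.

(B) The datum $\pi+w(\pi)\eps$ is admissible, and it is spinless only if $\pi$ is a partner.

(C) The data in (i) are spinless.

\smallskip
{\em Step 2. The letters $\eps=D_1$ and, for $n=3$, $\eps=D_3$.}

Put $w(D_k)=|k-2|$, $w(E_k)=k$ and $w(x,y)=\min(x+y,2n-|x-y|)$. The last two are the maximal numbers of unit steps in a column, so they bound $|e|$ and $|a'|+|b'|$ for the corners. Thus (A) follows from (\ref{ineq}), and the admissibility in (B) from the sign rule.

If $\pi+w(\pi)\eps$ is spinless and $\pi=(x,y)$, the maximizing $z$ is unique, and by Theorem 5 its corner consists of multiples of $\omega_n$. In other words, only one column has the maximal number of unit steps. For $x\geq y$ the maximizing $z$ is $0$ if $x\leq n$, and otherwise it ranges over
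\[
\max(0,y-n,x-2n)\leq z\leq\min(y,x-n).
\]
So the maximizing column is unique just for $(n,0)$, $(0,n)$ and $(k,k)$ with $k\geq n$. The letters $D_k,E_k$ are covered directly by Theorem 5.

For a datum in (i), only one summand $V_{a'}\otimes V_{b'}$ has maximal $|a'|+|b'|$. By (\ref{ineq}) no other summand contributes, and Theorem 5(i) gives (C). For $n=1$ the polygon inequality replaces Theorem 5.

\smallskip
{\em Step 3. The letters $\eps=(1,0)$ and $\eps=(2n-1,0)$.}

The columns $\eps_1,\dots,\eps_n$ of $\eps$ form a chain, and $\eps_j$ has a single unit step, at level $j$. It is $1\to0$ in the first case and $2j-1\to2j-2$ in the second. Call this step of the $x$-sequence {\em marked}. The {\em score} of a column at a level is the number of its unmarked unit steps there minus the number of marked ones. Let $w(\pi)$ be the maximal total score of a column of $\pi$. Summing the polygon inequalities for the marked sides gives (A). In case of equality, all columns of a contributing pattern have maximal score and all these inequalities are equalities. If the maximizing columns of the letters $\pi\neq\eps$ are unique, the measures of the $\eps_j$ are then determined, and (C) follows.

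Call a maximizing column {\em good} if its score is non-negative at every level and it can occur in a pattern together with all $\eps_j$. Adding each $\eps_j$ with measure equal to the score at level $j$ gives a contributing pattern of $\pi+w(\pi)\eps$. So one good column proves admissibility, and two exclude the spinless property. The letters $D_k,E_k$ have $\binom nk$ maximizing columns, all good.

Let $\eps=(1,0)$, so that $x\geq1$. An $x$-sequence ending at $0$ contains a marked step or a double step. Therefore $w(x,y)\leq\min(x+y-2,2n-|x-y|)$. The following good columns attain this bound.
\begin{itemize}
\item For $y\geq1$, raise by one the columns of $(x-1,y-1)$ found in Step 2. This gives only one column just for $(1,1)$, $(n+1,1)$, $(1,n+1)$ and $(k,k)$ with $k>n$. The letter $(n+1,1)$ has a further good column, with $x_1=2$ and $z=0$.
\item For $y=0$, take $x_1=2$. This gives $\binom{n-1}{w}$ columns, hence only one just for $x=2$ and $x=n+1$.
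\end{itemize}
The letters $(1,1)$ and $(2,0)$ have $w=0$ and are excluded by Step 1, unless idle. The remaining ones are the partners, and they have no other maximizing column.

Let $\eps=(2n-1,0)$ with $n\geq2$. If $x\geq2n$, then $x_j\geq2j$. No step is marked and all maximizing columns are good, so Step 2 leaves $(k,k)$ with $k\geq2n$. If $x<2n$, then $x_j-2j$ passes from negative to non-negative values, through a marked step or a zero step. The $x$-sequence then scores at most $\min(u,2n-2-u)$, where $u=x-z$. This gives $w(x,0)\leq\min(x,2n-2-x)$ and $w(2n-1,y)\leq2n-1-|y-2n|$. The following good columns attain these bounds.
\begin{itemize}
\item For $(x,0)$, take $x_1=0$. This gives $\binom{n-1}w$ columns, hence only one just for $x=n-1$ and $x=2n-2$.
\item For $(2n-1,y)$ with $m\geq2n$, take $x_{n-1}=2n-1$. Any $z$ between $n$ and $y-n$ with $\max(1,y-2n)\leq z\leq\min(y,2n-1)$ will do. It is unique just for $y=1$ and $y=2n$.
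\item For $(2n-1,y)$ with $m=2n-1$, let both sequences have a unit step at level $n$. Any $z$ with $\max(0,y-n)\leq z\leq\min(y-1,n-1)$ will do. It is unique just for $y=1$ and $y=m$.
\end{itemize}
The letters $(2n-2,0)$ and $(2n-1,1)$ have $w=0$ and are excluded by Step 1. The remaining ones are the partners. Their maximizing column is unique, except for $(m,m)$ with $m=2n-1$. For that letter all steps of the $y$-sequence are unit steps, so the marked side at level $n$ is at least $\ell_{(m,m)}$. By monotonicity it is made up of the smallest values of $t$. Thus every column of $(m,m)$ in the pattern begins with the marked step, and this determines it.

\smallskip
{\em Step 4. The remaining data.}

Consider the cone of non-negative combinations of $\cL$ that satisfy (A) for all leading $\eps\in\cL$. An extreme ray is either a single non-leading letter or satisfies one of the inequalities with equality. It is admissible by Step 1 or by (B). Hence the whole cone is admissible.

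Let the datum be spinless. If one inequality is an equality, then Lemma 1 and (B) give (i). Otherwise we can subtract a small multiple of any combination of $\cL$ without leaving the cone. So every admissible combination of $\cL$ is spinless. In particular, the non-leading letters of $\cL$ are those of Step 1, and each leading letter of $\cL$ has all the other letters as partners.

For $n=1$, the sum of two non-leading letters from Step 1 has at least three contributing patterns. This leaves the sets in (ii). Each of these data has one contributing pattern, with at most three sides, and so is spinless.

For $n\geq2$, the pairs of leading letters that are mutual partners are $\{(1,0),(3,0)\}$ for $n=2$, and $\{D_1,D_3\}$, $\{D_3,E_3\}$ for $n=3$, up to symmetry. For the first two pairs the two inequalities cannot both be strict, and $D_3+E_3$ is admissible but not spinless. So $\cL$ contains a non-leading letter.

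Such a letter has a non-zero admissible corner $\sigma$ that lies in one of the four sequences. The same is true of $(1,0)+(3,0)$ for $n=2$, because a matrix with zero diagonal blocks has paired singular values. No datum of Theorem 5 has two non-zero sequences that are admissible separately. Hence the non-leading letter is unique, and for $n=2$ there is at most one leading letter. For $n=2$ we arrive at (iii) or (iv). The data (iii) are spinless by Theorem 5(ii), since $(1,0)$ and $(3,0)$ produce the same sides as $E_1$.

Finally let $n\geq3$ and suppose that $\cL$ contains a leading letter $\eps$. For $n=3$ it belongs to $d$ or $e$, because $(3,0)$ is its partner. By the sign rule and convexity, adding a small multiple of the corner of $\eps$ to $\sigma$ gives an admissible corner. This corner is not listed in Theorem 5, a contradiction. So (iv) holds.
\end{proof}

\section{Spinless reductions from the exceptional groups}

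Seven exceptional algebras are neither split nor complex. For one of them we use the subalgebra $su(3)\oplus su(3)\subset f_4$ whose complexified complement is $\bC^3\otimes S^2\bC^3$ plus its dual.

\begin{theorem}
For $e_{6(2)}$, $e_{7(-5)}$, $e_{8(-24)}$ and $e_{7(-25)}$, a datum is spinless if and only if both orbits are points. For $e_{6(-26)}$ the spinless data are, up to exchange, the $F_4$-orbits through the elements of $su(3)\oplus su(3)$ with spectra
\[
\ri\big(\mu;\,\kappa(2,-1,-1)\big)\quad\hbox{and}\quad\ri(-\mu;\,0),\qquad\hbox{where }\ \kappa\geq0,\quad\mu_1,\mu_2,\mu_3\geq-\kappa .
\]
\end{theorem}
\begin{proof}
For the first three algebras, $(\G_+,\M)$ is
\[
(su(6)\oplus su(2),\,\bR^2),\qquad(so(12)\oplus su(2),\,su(2)^3),\qquad(e_7\oplus su(2),\,so(8)).
\]
A primitive solution needs a non-zero orbit in the first summand. Its complex dimension is at least $5$ in the first case, at least $10$ in the second, and $27$ or at least $33$ in the third. In the third case $M_0$ acts trivially on $su(2)$, so the $su(2)$-components vanish. Thus (\ref{dim}) always fails. The long restricted roots have multiplicity one, so they are roots of $\G'$. Hence the semisimple part of $\G'$ is $so(4,4)$ or $f_{4(4)}$. By Theorem 1 we get $\xi^l,\xi^r\in\M$, and so $\xi=0$.

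For $e_{6(-26)}$ and $e_{7(-25)}$ we have $\M=so(8)$, and $\G_+$ is $f_4$ or $e_6\oplus\bR$. The non-zero orbits of $f_4$ have complex dimensions between $15$ and $24$. Those of $e_6$ have dimension at least $16$ and never $28$. So there are no primitive solutions. The restricted root spaces of dimension $8$ carry the three $8$-dimensional modules of $\M$. By Lemma 2(c), the torus $S$ fixes a subspace of the same even dimension $\nu<8$ in each of them.

If $\nu=0$, then $\xi^l,\xi^r$ lie in the sum of $\M$ and its centralizer in $\G_+$, which is $0$ or $\bR^3$. The element $\xi^l+\xi^r$ is $W$-invariant and hence central. By Lemma 2(d) both orbits are points.

If $\nu>0$, the classification of real forms gives $\nu=2$ or $4$. The semisimple part of $\G'$ is correspondingly $sl(3,\bC)$ or $su^*(6)$ for $e_{6(-26)}$, and $su(3,3)$ or $so^*(12)$ for $e_{7(-25)}$. The torus $S$ lies in $G_2\subset Spin(8)$, and it is maximal in the long root subgroup $SU(3)$ or $SU(2)$. By the earlier results, up to exchange and central terms, $\xi^l=\sigma+\ri\mu$ and $\xi^r=-\ri\mu$. Here $(\sigma,0)$ is primitive and $\ri\mu\in\Lie S$. The group $H$ is the centralizer of $\mu$ in $SU(3)$ or $SU(2)$.

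Let $\nu=4$. There is no primitive solution for $su^*(6)$. For $so^*(12)$ use $e_6^\bC=sl_6\oplus sl_2\oplus(\Lambda^3\bC^6\otimes\bC^2)$. The element $\sigma$ of Theorem 4(ii) has ten eigenvalues of each sign on $\Lambda^3\bC^6$, while $\M^\bC$ contains $\bC^2$ eight times. So $V$ contains two opposite weights if $\mu\neq0$, and $V=\bC^2\oplus\bC^2$ if $\mu=0$. In both cases there are invariants.

Let $\nu=2$. The weights $\chi_1,\chi_2,\chi_3$ of $\bC^3$ have multiplicity $3$ in $\M^\bC$, and only the $\pm\chi_j$ can occur in $V$. After a sign change, $\sigma$ has spectrum $\ri\kappa(2,-1,-1)$ with $\kappa>0$. The lists for $\chi_j$ in the counting rule are
\begin{align*}
e_{7(-25)}:&\quad\mu_j+\kappa(2^3,(-1)^6),\ \hbox{ and $-\mu_j$ nine times;}\\
e_{6(-26)}:&\quad\mu_j+\kappa(4,1^2,(-2)^3),\ \hbox{ and $-\mu_j$ six times.}
\end{align*}
If both $\chi_j$ and $-\chi_j$ occur, then $V$ contains a module and its dual. For $e_{7(-25)}$ this happens whenever $\mu_j<0$. If $\mu=0$, then $V$ is the sum of three copies of the dual of $\bC^3$, and the determinant is an invariant. For $e_{6(-26)}$ it happens exactly when $\mu_j\notin[-\kappa,2\kappa]$. If all $\mu_j$ lie in this interval, then $\mu$ is negative on every weight of $V$, and there are no non-constant invariants. The upper bounds follow from the lower ones, since $\sum\mu_j=0$.
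\end{proof}

The last two algebras contain $so(8,2)$ and $so(8,1)$, respectively. The $so(8)$ in these subalgebras differs by triality from the standard one in $so(10)$ or $so(9)$. We choose coordinates so that a dominant weight $\alpha=(\alpha_1,\dots,\alpha_4)$ of the standard $so(8)$ is read in Theorem 3 as $\hat\alpha$, where
\be
2\hat\alpha_{1,2}=\alpha_1+\alpha_2\pm(\alpha_3+\alpha_4),\qquad2\hat\alpha_{3,4}=\alpha_1-\alpha_2\pm(\alpha_3-\alpha_4).
\label{tri}\ee

For $e_{6(-14)}$ we have $\G_+=so(10)\oplus\bR\supset so(2)\oplus so(8)\oplus\bR$ and $\M=so(6)\oplus\bR$. Let $a,b$ be the $so(10)$-weights of $\xi^l,\xi^r$, with the first coordinate belonging to $so(2)$. The constraint has two parts. The $so(8)$-components obey the constraint of $so(8,2)$. The $so(2)$-components add up to a number $\tau$, which is a fixed non-zero multiple of the central component of $\xi^l+\xi^r$.

\begin{theorem}
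For $e_{6(-14)}$ the spinless data are the following, up to exchanging the orbits and changing both signs.

(i) $\tau=a_1+b_1$, and the images of $(a_2,\dots,a_5)$ and $(b_2,\dots,b_5)$ under (\ref{tri}) form a spinless datum of $so(8,2)$.

(ii) $b=0$, \ $a=(t,0,0,0,0)$ or $(t,t,t,0,0)$, and $|\tau|\leq t$.
\end{theorem}
\begin{proof}
Let $\varpi_v,\varpi_h,\varpi_s,\varpi_c$ be the fundamental weights of $so(8)$. The coefficients of $\alpha$ in this basis are $v=\alpha_1-\alpha_2$, $h=\alpha_2-\alpha_3$, $s=\alpha_3+\alpha_4$ and $c=\alpha_3-\alpha_4$. The fundamental modules of $so(10)$ contain the following $so(2)\oplus so(8)$-types $(\theta;\alpha)$:
\begin{gather*}
{\bf10}:(\pm1;0),\qquad{\bf45}:(1;\varpi_v),(0;0),(0;\varpi_h),\qquad{\bf120}:(\pm1;\varpi_h),\\
{\bf16}:(\tfrac12;\varpi_s),\qquad\overline{\bf16}:(\tfrac12;\varpi_c),(-\tfrac12;\varpi_s).
\end{gather*}
Types add under the Cartan product. The part of $V_a$ with $\theta=a_1$ is $V_{\alpha^0}$, where $\alpha^0=(a_2,\dots,a_5)$. The part with $\theta=a_1-k$ is a quotient of $V_{\alpha^0}\otimes(\bC^8)^{\otimes k}$. Therefore $\theta\leq a_1-\sum|\alpha_i-\alpha^0_i|$. We use $\beta$ and $\beta^0$ in the same way for $b$. By Theorem 3, the pair $\alpha,\beta$ is admissible for $so(8,2)$ exactly when
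\be
2(\hat\alpha_3-\hat\beta_1)\leq0,\qquad2(|\hat\alpha_4|-\hat\beta_2)\leq0,
\label{82}\ee
and the same holds with $\alpha,\beta$ exchanged. Let $\delta$ be the maximum of $0$ and the four left sides at $(\alpha^0,\beta^0)$. It follows that $\tau\leq\tau_+:=a_1+b_1-\delta$.

If $\delta=0$ and $\tau=\tau_+$, we get the $so(8,2)$ problem for $(\alpha^0,\beta^0)$, and thus (i).

Suppose that $\delta>0$, say attained in (\ref{82}). Note that $2\hat\alpha_3=v+c$ and $2\hat\alpha_4=v-c$. Using ${\bf45}$ and $\overline{\bf16}$, we can lower $v$ or $c$ at the cost of lowering $\theta$ by the same amount. Lower them by $\delta$ in total, always acting on the larger one. Then (\ref{82}) holds with at least one equality, and the exchanged inequalities follow. So $\tau=\tau_+$ is admissible. It is not spinless, for the following reasons. If $v$ was lowered, there were two ways of doing so. If $c$ was lowered, then $s=\hat\alpha_1-\hat\alpha_2>0$, and $(\hat\alpha,\hat\beta)$ has the forbidden letter $(1,0)$ or $(1,1)$.

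The minimal admissible value $\tau_-$ is treated by the sign change. Let a datum with $\tau_-<\tau<\tau_+$ be spinless. As $\tau_\pm$ are continuous, Lemma 1 shows that every admissible datum built from the fundamental weights occurring in $a$ and $b$ is spinless. This excludes ${\bf45}$, which has two admissible types with $\theta=0$. It also excludes the spinors, since $\varpi_s$ gives the letter $(1,0)$.

Each of ${\bf10}$ and ${\bf120}$ has $so(6)$-invariant vectors $\phi_\pm$ with $\theta=\pm1$. If two such fundamental weights occurred, the products $\phi_+\phi'_-$ and $\phi_-\phi'_+$ would be linearly independent, by unique factorization in $\bigoplus V_a\otimes V_b$. This leaves (ii). There (\ref{82}) and interlacing force $\alpha=0$ or $\alpha=t\varpi_h$, respectively. Branching through $so(9)$ shows that this type has multiplicity $t+1$. So the $so(6)$-invariants are spanned by the $\phi_+^j\phi_-^{t-j}$. These have distinct $\theta$, and (ii) is spinless.
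\end{proof}

\begin{theorem}
For $f_{4(-20)}$, let $a,b$ be the $so(9)$-weights of the two orbits. Up to exchange, the spinless data are the following.

(i) $b_4=0$, \ $a_2-a_4=b_1+b_2$, and $\max(a_2-a_3,a_3-a_4)\leq b_1+b_3$, with equality if $b_3>0$.

(ii) $a=(a_1,a_1,a_3,0)$ and $b=(b_1,0,0,0)$, with $a_1\leq b_1$.
\end{theorem}
\begin{proof}
Here $\M=so(7)$, and $\dim R_\Lambda$ counts the triples $(\alpha,\beta,\gamma)$ with
\[
a_1\geq\alpha_1\geq a_2\geq\dots\geq a_4\geq|\alpha_4|,\qquad
\hat\alpha_1\geq\gamma_1\geq\hat\alpha_2\geq\gamma_2\geq\hat\alpha_3\geq\gamma_3\geq|\hat\alpha_4|,
\]
and the same for $b,\beta$. We have to find when this polytope is a point. The quantities $I_1=\hat\beta_1-\hat\alpha_2$, $I_2=\hat\beta_2-\hat\alpha_3$ and $I_\pm=\hat\beta_3\mp\hat\alpha_4$ are non-negative on it. We have
\begin{gather*}
I_1+I_2=\beta_1+\beta_2-\alpha_1+\alpha_4,\\
I_1+I_+=\beta_1+\beta_3-\alpha_1+\alpha_3,\qquad I_1+I_-=\beta_1+\beta_3-\alpha_2+\alpha_4 .
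\end{gather*}
Hence for an admissible datum the numbers
\[
J=b_1+b_2-a_2+a_4,\qquad J_+=b_1+b_3-a_2+a_3,\qquad J_-=b_1+b_3-a_3+a_4,
\]
and the three numbers with $a,b$ exchanged, are non-negative. Assume these six inequalities.

Let $J=0$. Then $I_1=I_2=0$, which fixes $\gamma_1,\gamma_2$. Moreover $\alpha=(a_2,a_3+u,a_3-u',a_4)$ and $\beta=(b_1,b_2,\beta_3,\beta_4)$. The remaining conditions are
\[
b_3\geq\beta_3\geq b_4\geq|\beta_4|,\quad u+u'=\beta_3+\beta_4,\quad
0\leq u\leq J_--b_3+\beta_3,\quad0\leq u'\leq J_+-b_3+\beta_3 ,
\]
and $\gamma_3$ ranges over an interval of length $\min(I_+,I_-,b_1-b_2,\beta_3-\beta_4)$. Since $J_++J_-=b_1-b_2+2b_3$, there is a solution with $\beta_3=b_3$ for every $\beta_4$. So uniqueness requires $b_4=0$. If $b_3=0$, the solution is unique. If $b_3>0$, uniqueness of $(u,u')$ requires $J_+J_-=0$, and this in turn fixes $\beta_3$ and $\gamma_3$. We get (i).

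Let $J>0$ and $J_+=0$ or $J_-=0$. Take $\beta=(b_1,b_2,b_3,0)$, and $\alpha=(a_2,a_4+b_2,a_3,a_4)$ or $\alpha=(a_2,a_3,a_2-b_2,a_4)$, respectively. Then $\gamma_2$ ranges over an interval of length $J$. The datum is admissible and not spinless.

Every extreme ray of the cone cut out of the dominant chamber by the six inequalities satisfies one of them with equality. So the whole cone is admissible. If all six are strict and the datum is spinless, then $a,b\neq0$. By Lemma 1, a fundamental module occurring in $a$ and one occurring in $b$ then share at most one $so(7)$-type. The restrictions are
\[
{\bf9}={\bf8}+{\bf1},\quad{\bf36}={\bf21}+{\bf8}+{\bf7},\quad{\bf84}={\bf48}+{\bf21}+{\bf8}+{\bf7},\quad{\bf16}={\bf8}+{\bf7}+{\bf1}.
\]
Thus $a,b$ have the shape in (ii). For this shape all $\gamma_i$ equal $\beta_1/2$, so $\hat\alpha_2=\hat\alpha_3=\beta_1/2$. This forces $\alpha=(a_1,a_3,a_3,0)$ and $\beta_1=a_1$, which is a solution exactly when $a_1\leq b_1$.
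\end{proof}

\section{The resulting Sutherland models}

We now evaluate (\ref{Hred}) on a spinless solution. By Lemma 2(c), its coefficients are constant on the $W$-orbits of roots. For $\beta\in\cR$, the automorphism $\exp(\ri\pi\,\ad\,\beta^\vee)$ is induced by an element of $M$ \cite{Knapp}. It fixes $\M$ pointwise, so applying it to $\xi^l$ alone preserves $Z$. It multiplies the invariant $\langle\xi^l_\alpha,\xi^r_\alpha\rangle$ by $(-1)^{\alpha(\beta^\vee)}$. Hence this invariant vanishes unless $\alpha$ is a long root $2e_k$ of a system $C_n$ or $BC_n$, where we include $A_1=C_1$ and $B_2=C_2$.

For these systems, normalize $\langle\ ,\ \rangle$ so that $\langle p,p\rangle=2\sum p_k^2$. Then $\frac12\H_\red$ equals (\ref{BC}) up to a constant, with
\be
\begin{gathered}
4g^2=|\xi^l_{e_j-e_k}|^2+|\xi^r_{e_j-e_k}|^2,\qquad4g_2^2=|\xi^l_{2e_k}-\xi^r_{2e_k}|^2,\\
g_0^2:=4g_1^2+g_2^2=|\xi^l_{e_k}|^2+|\xi^r_{e_k}|^2+\tfrac14|\xi^l_{2e_k}+\xi^r_{2e_k}|^2 .
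\end{gathered}
\label{coup}\ee
As in \cite{FP}, the coefficient $g_1^2$ may be negative.

By our lists, the only other root systems with non-zero spinless data are $A_n$, and $B_n$ for $so(m,n)$ with $n\geq3$. In the latter case, rotating the first $n$ coordinates of $\bR^m$ preserves $Z$, while $M_0$ fixes the $n\times n$ corners. So these corners vanish, as do the $so(n)$-components. Only the $g_1$-term of (\ref{BC}) survives.

Let $n\geq2$. Among the algebras of type $C_n$ or $BC_n$, the lists give $g=0$ for $sp(n,\bR)$, $sp(n,\bC)$ and $e_{7(-25)}$. For each of the others, there is a family without $e_k$-components in which the three couplings vary independently.
\begin{itemize}
\item For $su(m,n)$, take $a=(\alpha^n,\beta^{m-n})$, $b=(\beta^m)$, constant $e$, and $d$ constant apart from one entry. The jump in $d$ determines $g$, and $\alpha-\beta$ determines $g_0$.
\item For $so(m,2)$ with $m\geq4$, take the letter $(2,0)$. Its length determines $g$, and the central component of $\xi^l+\xi^r$ determines $g_0$.
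\item For $so^*(2N)$, take $\rho=0$ in Theorem 4(i) or (iii). Then $g\propto\kappa$ and $g_0\propto|\beta+\kappa-\beta'|$.
\item For $e_{6(-14)}$, take $b=0$, $a=(a_1,a_2,a_2,0,0)$ and $\tau=a_1$. Then $g\propto a_2$ and $g_0\propto a_1$.
\item For $sp(m,n)$, take $a=t_1\omega_n$, $b=t_2\omega_n$, $e=t_3\omega_n$ and $d=(s,t^{n-1})$, with $s=(n-1)t+n\sum t_k$. Then $g\propto s+t$, $g_0\propto t_1+t_2$ and $g_2\propto t_1+t_3$.
\end{itemize}
In the first four cases $\G_+$ has a centre. The shift by opposite characters introduced in \cite{FP} changes $g_2$ freely and leaves $g$ and $g_0$ fixed. We have now proved the following.

\medskip\noindent
{\bf Main result:} {\em Let $G$ be a connected non-compact real simple Lie group with finite centre and real rank $n$, and let $\cO^l,\cO^r$ be arbitrary coadjoint orbits of $G_+$.

(a) The space $\cO_\red$ is a point if and only if the pair of orbits is listed as spinless in Theorems 1--9.

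(b) In that case, up to normalization and an additive constant, the reduced Hamiltonian is the free one, the $A_n$ Sutherland Hamiltonian, or (\ref{BC}) with
\be
g^2\geq0,\qquad g_2^2\geq0,\qquad4g_1^2+g_2^2\geq0 .
\label{cone}\ee

(c) Let $n\geq2$. The algebras of type $A_n$ that give an interacting model are $sl(n+1,\bC)$, $su^*(2n+2)$ and $e_{6(-26)}$. The attainable triples $(g^2,g_1^2,g_2^2)$ form a set with non-empty interior if and only if $\G$ is $su(m,n)$, $sp(m,n)$, $so^*(2N)$, $so(m,2)$ with $m\geq4$, or $e_{6(-14)}$. For every $m\geq n$, the group $SU(m,n)$ gives the whole cone (\ref{cone}).}

\section{Discussion}

The classification shows that the limitation to two couplings for $m\geq n+2$ in \cite{FP} comes from the choice of orbits made there. On the other hand, no simple group leads outside the range (\ref{cone}). In particular, the Sutherland models of the exceptional root systems cannot be obtained from a one-point space $\cO_\red$.

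Our lists depend only on the pair $(G_+,M_0)$. They therefore apply equally to the regular part of the trigonometric reductions on the compact dual groups. For integral data they also describe all pairs of $G_+$-types such that $(V_{k\lambda^l}\otimes V_{k\lambda^r})^{M_0}$ has dimension at most one for all $k\geq1$ and is non-zero for some such $k$. Individual pairs with a one-dimensional space of invariants can exist outside these families, as the small $K$-types of the split groups show \cite{OS}.

We have not treated the reductions by the fixed point groups of two different involutions \cite{Feh}. Lemmas 1 and 2(a) remain valid whenever both symmetry groups are compact, and they may be useful for that problem as well.

\end{document}
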